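\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\af}{\mathfrak a}
\newcommand{\mf}{\mathfrak m}
\newcommand{\nf}{\mathfrak n}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\ft}{ft}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{A Short Proof of the Classification of Extremal F-Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\mf)$ be a regular local ring of prime characteristic. Baily determined the ideals of order $d$ whose $F$-threshold at $\mf$ equals $\frac1d$. We give a short proof of his theorem, in full generality, using Hensel's lemma and one Frobenius congruence.
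\end{abstract}

\maketitle

\section{Introduction}

Let $\af$ be a nonzero proper ideal in an $F$-finite regular local ring $(R,\mf)$ of characteristic $p>0$. The $F$-pure threshold of Takagi and Watanabe \cite{TW} compares the ordinary powers of $\af$ with the Frobenius powers of $\mf$:
\[
\fpt(\af)=\sup\left\{\frac{t}{p^e}:\af^t\not\subseteq\mf^{[p^e]}\right\}.
\]
If $\af$ has order $d$, then $\af^t$ has order $td$, so it cannot lie in $\mf^{[p^e]}$ when $td<p^e$. Hence $\fpt(\af)\geq\frac1d$. The purpose of this note is to give a simpler proof of Baily's description of the case of equality.

\begin{mainthm}[Baily \cite{Baily}]
Let $\af$ be a nonzero proper ideal of an $F$-finite regular local ring $(R,\mf)$ of characteristic $p>0$. Factor its order as $d=qs$, with $q$ a power of $p$ and $p\nmid s$. Then $\fpt(\af)=\frac1d$ if and only if $\af=g^sR$ for some $g\in\mf^{[q]}$.
\end{mainthm}

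We prove the more general form \cite[Theorem 3.1]{Baily}, which does not assume $F$-finiteness; it appears below as Theorem~\ref{thm:general}.

The only earlier proof of the full statement that we know is the one in \cite{Baily}. Its main task is to extract an $s$th root of an element $f\in\af$ of order $d$. Baily passes to an algebraically closed residue field, reduces to two variables by Flenner's local Bertini theorem, and splits a Weierstrass polynomial over a finite extension. He then truncates its roots using a theorem of Sato on test ideals, and determines enough about their multiplicities by extending the theory of critical points of Hern\'andez and Teixeira. Shorter arguments were known for homogeneous polynomials \cite[Remark 3.2]{KKP}, and, through centers of $F$-purity, for power series in two variables with $p\nmid d$ \cite[Remark 3.9]{Baily}.

Our proof takes the root first. After completing, we may arrange that $f$ restricts to $y^d$ on a coordinate axis. Hensel's lemma then gives an $s$th root $g$ of $f$, as a power series in the other variables whose coefficients are Laurent series in $y$. The only issue is whether these coefficients have poles. Since $g^{p^e}$ agrees with the monomial $y^{qp^e}$ to order $p^e$ in the other variables, the hypothesis on the threshold excludes poles almost immediately. The same computation shows that $f$ generates $\af$. The argument works directly in every dimension and over every residue field, and it needs none of the tools listed in the previous paragraph.

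For the analogous equality problem for plurisubharmonic functions, see Guan and Zhou \cite{GZ}. For homogeneous ideals of larger height, sharper lower bounds and their equality cases are studied in \cite{BailyEqui,BailyHom}.

\begin{notation}
The letters $q$ and $Q$ stand for powers of $p$, with $p^0=1$ allowed, and $I^{[Q]}$ is the ideal generated by the $Q$th powers of the elements of $I$. The order $\ord_\mf(\af)$ is the largest $d$ with $\af\subseteq\mf^d$. For a prime element $\pi$ of a unique factorization domain, $v_\pi$ is the $\pi$-adic valuation on the fraction field.
\end{notation}

\section{Preliminaries}

\subsection{Regular Local Rings}
We rely only on the following classical facts. Part (3) of the proposition is due to Kunz \cite{Kunz}, and the rest can be found in \cite{Matsumura}.

\begin{prop}\label{prop:standard}
Let $(R,\mf,k)$ be a regular local ring of characteristic $p>0$ and dimension $n$.
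\begin{enumerate}
\item The completion $\widehat R$ is isomorphic to $k\llbracket x_1,\dots,x_n\rrbracket$ and is faithfully flat over $R$. In particular, $I\widehat R\cap R=I$ for each ideal $I\subseteq R$.
\item The ring $R$ is a unique factorization domain.
\item The Frobenius map of $R$ is flat. In particular, $(I^{[Q]}:z^Q)=(I:z)^{[Q]}$ for each ideal $I\subseteq R$ and each $z\in R$.
\end{enumerate}
\end{prop}

\begin{lemma}[Hensel]\label{lemma:hensel}
Let $(S,\nf)$ be a complete local ring, $s$ a positive integer invertible in $S$, and $b$ a unit of $S$. If $f\in S$ satisfies $f\equiv b^s \pmod{\nf}$, then $f=g^s$ for some $g\in S$ with $g\equiv b\pmod{\nf}$.
\end{lemma}

\subsection{F-Thresholds}
\begin{defn}[\cite{MTW}]\label{defn:ft}
For a nonzero proper ideal $\af$ of a regular local ring $(R,\mf)$ of characteristic $p>0$, the \emph{$F$-threshold} of $\af$ at $\mf$ is
\[
\ft^\mf(\af)=\sup\left\{\frac tQ:\af^t\not\subseteq\mf^{[Q]}\right\},
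\]
where $t$ ranges over the nonnegative integers and $Q$ over the powers of $p$.
\end{defn}

When $R$ is $F$-finite, this number is $\fpt(\af)$. By Proposition~\ref{prop:standard}~(1), neither the $F$-threshold nor the order changes when $\af$ is extended to $\widehat R$. The easy half of the classification follows from the definition.

\begin{lemma}\label{lemma:easy}
In the setting of Definition~\ref{defn:ft}, suppose that $\af$ has order $d=qs$ and that $\af=g^sR$ with $g\in\mf^{[q]}$. Then $\ft^\mf(\af)=\frac1d$.
\end{lemma}
\begin{proof}
If $td<Q$, then $\af^t$ has order less than $Q$, so $\af^t\not\subseteq\mf^{[Q]}$. If $td\geq Q$, then $g^{st}$ is a multiple of $g^{\max(1,Q/q)}\in\mf^{[Q]}$. Thus $\af^t\not\subseteq\mf^{[Q]}$ exactly when $\frac tQ<\frac1d$.
\end{proof}

\section{Proof of the Main Theorem}

Here is the statement that we prove.

\begin{theorem}[{\cite[Theorem 3.1]{Baily}}]\label{thm:general}
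Let $\af$ be a nonzero proper ideal of a regular local ring $(R,\mf)$ of characteristic $p>0$. Factor its order as $d=qs$, with $q$ a power of $p$ and $p\nmid s$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\ft^\mf(\af)=\frac1d$;
\item $\af\widehat R=g^s\widehat R$ for some $g\in\mf^{[q]}\widehat R$.
\end{enumerate}
If the formal fiber $\widehat R\otimes_R R_{(\pi)}/\pi R_{(\pi)}$ is reduced for every prime element $\pi$ of $R$, as is the case when $R$ is $F$-finite, then they are also equivalent to:
\begin{enumerate}[(a),start=3]
\item $\af=h^sR$ for some $h\in\mf^{[q]}$.
\end{enumerate}
\end{theorem}

There are three steps, each with its own subsection.
\begin{enumerate}
\item In a power series ring, (a) implies that some $f\in\af$ restricts to $y^d$ on a coordinate axis.
\item This element $f$ generates $\af$ and has an $s$th root in $\mf^{[q]}$.
\item Under the hypothesis on formal fibers, (b) implies (c).
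\end{enumerate}

Step (1) is the usual passage to an initial term, as in \cite[proof of Proposition 4.5]{TW} and \cite[Lemma 3.5]{Baily}. Step (3) is essentially the argument of \cite[Lemma 3.18]{Baily}. The simplification lies in Step (2), parts of which also have precedents. Expanding a root as a Laurent series is familiar from the theory of approximate roots of Abhyankar and Moh \cite{AM}. Baily uses the ring $k(\!(y)\!)\llbracket x\rrbracket$ and normality to descend a root already found in a finite extension \cite[Lemma 3.8]{Baily}. Once he has the root, he proves principality by testing products $f^{t-r}z^r$ \cite[Lemma 3.16]{Baily}, and we test the same products. The last paragraph of Step (2) is Hochster and Huneke's proof that ideals of regular rings are tightly closed \cite{HH}.

\subsection{Step (1)}

\begin{lemma}\label{lemma:axis}
Let $R=k\llbracket x_1,\dots,x_n\rrbracket$, where $k$ is a field of characteristic $p>0$. Let $\af$ be an ideal of order $d\geq1$ with $\ft^\mf(\af)=\frac1d$. After a permutation of the variables, there is an $f\in\af$ with $f(0,\dots,0,x_n)=x_n^d$.
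\end{lemma}
\begin{proof}
Take $f\in\af$ of order $d$. Let $x_1^{a_1}\cdots x_n^{a_n}$ be the lexicographically largest monomial of degree $d$ that occurs in $f$, and put $a=\max_i a_i\leq d$. The $t$th power of this monomial occurs in $f^t$, so $f^t\notin\mf^{[Q]}$ whenever $ta<Q$. Therefore $\frac1d=\ft^\mf(\af)\geq\frac1a$, which forces $a=d$. After permuting the variables, the monomial is $x_n^d$. Then $f(0,\dots,0,x_n)=ux_n^d$ for a unit $u$ of $k\llbracket x_n\rrbracket$, and we replace $f$ by $u^{-1}f$.
\end{proof}

\subsection{Step (2)}

\begin{lemma}\label{lemma:root}
Let $R,\af,d$ be as in Lemma~\ref{lemma:axis}, and write $d=qs$ with $p\nmid s$. Then $\af=g^sR$ for some $g\in\mf^{[q]}$.
\end{lemma}
\begin{proof}
Let $f$ be given by Lemma~\ref{lemma:axis}, write $y=x_n$, and set
\[
S=k(\!(y)\!)\llbracket x_1,\dots,x_{n-1}\rrbracket,\qquad \nf=(x_1,\dots,x_{n-1})S.
\]
The subring $R\subseteq S$ consists of the series whose coefficients all lie in $k\llbracket y\rrbracket$, so
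\begin{equation}\label{eqn:closed}
R=\bigcap_{j\geq1}(R+\nf^j).
\end{equation}
Since $y$ is a unit of $S$ and $f\equiv(y^q)^s\pmod{\nf}$, the element $f$ is a unit of $S$, and Lemma~\ref{lemma:hensel} gives $g\in S$ with $g^s=f$ and $g\equiv y^q\pmod{\nf}$. Applying Frobenius, we get
\begin{equation}\label{eqn:frobenius}
g^Q\equiv y^{qQ}\pmod{\nf^Q}\qquad\text{for every power $Q$ of $p$.}
\end{equation}

Fix a nonzero $z\in\af$ and an integer $r\geq0$. We claim that
\begin{equation}\label{eqn:claim}
w:=g^{2s-1}(z/f)^r\in R.
\end{equation}
As $p\nmid s$, there are arbitrarily large powers $Q$ of $p$ with $Q\equiv1\pmod s$. Take one large enough that the integer $t=(Q+2s-1)/s$ is at least $r$. Since $\frac{t}{qQ}>\frac1d=\ft^\mf(\af)$, we have
\begin{equation}\label{eqn:key}
g^Qw=f^{t-r}z^r\in\af^t\subseteq\mf^{[qQ]}\subseteq y^{qQ}R+\nf^Q.
\end{equation}
By \eqref{eqn:frobenius}, it follows that $y^{qQ}w\in y^{qQ}R+\nf^Q$. Dividing by the unit $y^{qQ}$ of $S$ gives $w\in R+\nf^Q$. As $Q$ is arbitrarily large, \eqref{eqn:closed} proves the claim.

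The case $r=0$ of \eqref{eqn:claim} shows that $g=f^2/g^{2s-1}$ lies in $\Frac(R)$. For each prime element $\pi$ of $R$, we now have
\[
s\,v_\pi(g)=v_\pi(f)\geq0,\qquad (2s-1)v_\pi(g)+r\,v_\pi(z/f)\geq0\quad\text{for all }r\geq0.
\]
Thus $v_\pi(g)\geq0$ and $v_\pi(z/f)\geq0$ for all $\pi$, so $g$ and $z/f$ belong to $R$. Since $z$ was arbitrary, $\af=fR=g^sR$.

Finally, \eqref{eqn:key} with $r=0$ and Proposition~\ref{prop:standard}~(3) give
\[
g^{2s-1}\in(\mf^{[qQ]}:_Rg^Q)=(\mf^{[q]}:_Rg)^{[Q]}
\]
for arbitrarily large $Q$. If $g\notin\mf^{[q]}$, then the right side is contained in $\mf^Q$, which is impossible for large $Q$ because $g\neq0$. Hence $g\in\mf^{[q]}$.
\end{proof}

\subsection{Step (3)}

\begin{lemma}\label{lemma:descent}
In the setting of Theorem~\ref{thm:general}, assume that the formal fiber at every prime element of $R$ is reduced. Then \textup{(b)} implies \textup{(c)}.
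\end{lemma}
\begin{proof}
Take $f\in\af$ of order $d$. Then $f=ug^s$ for some $u\in\widehat R$, and comparing orders shows that $u$ is a unit. Hence $\af=f\widehat R\cap R=fR$.

Let $\pi$ be a prime element of $R$, and let $\rho$ be a prime factor of $\pi$ in $\widehat R$. By flatness, the elements of $R\setminus\pi R$ are nonzerodivisors on $\widehat R/\pi\widehat R$. So none of them is divisible by $\rho$, and $\widehat R/\pi\widehat R$ embeds in its localization at $R\setminus\pi R$, which is the formal fiber. Thus $\widehat R/\pi\widehat R$ is reduced and $v_\rho(\pi)=1$. It follows that $v_\rho$ restricts to $v_\pi$ on $R$, so $v_\pi(f)=s\,v_\rho(g)$ is divisible by $s$.

As this holds for every $\pi$, we have $\af=fR=h^sR$ for some $h\in R$. Unique factorization in $\widehat R$ gives $h\widehat R=g\widehat R$, and therefore $h\in\mf^{[q]}\widehat R\cap R=\mf^{[q]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
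Lemmas~\ref{lemma:easy} and~\ref{lemma:root}, applied to $\af\widehat R$, show that (a) and (b) are equivalent. Clearly (c) implies (b), and Lemma~\ref{lemma:descent} gives the converse under the hypothesis on formal fibers.

It remains to check this hypothesis when $R$ is $F$-finite. For a prime element $\pi$, the Frobenius map of the domain $A=R/\pi R$ is an injection $A\to F_*A$ of finite $A$-modules. Its completion is the Frobenius map of $\widehat A=\widehat R/\pi\widehat R$, which is therefore injective. So $\widehat A$ is reduced, and so is the formal fiber, being a localization of $\widehat A$.
\end{proof}

The hypothesis on formal fibers cannot be dropped from the last assertion of the theorem; see \cite[Example 3.20]{Baily}. We end with an illustration of Step (2).

\begin{example}
Let $f=y^2-x^3\in k\llbracket x,y\rrbracket$. If $p$ is odd, then $q=1$ and $s=2$, and the root supplied by Hensel's lemma is
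\[
g=y\left(1-\frac{x^3}{y^2}\right)^{1/2}=y-\frac{x^3}{2y}-\frac{x^6}{8y^3}-\cdots.
\]
The coefficient of $x^3$ has a pole, so $\ft^\mf(f)>\frac12$. If $p=2$, then $q=2$, $s=1$ and $g=f\in\mf^{[2]}$, so $\ft^\mf(f)=\frac12$.
\end{example}

\end{document}
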